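\documentclass[11pt]{article}
\usepackage{geometry,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{\textbf{Gaussian tail bounds for bounded sums via Stein's method}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a sum of independent $[0,1]$-valued random variables, and let $G$ be the signed square root of twice its Cram\'er transform. We prove that
$\Pp(S\ge x+1)\le 1-\Phi(G(x))\le \Pp(S>x-1)$
for every real $x$, and that the shift $1$ is optimal. This extends the Zubkov--Serov inequalities from the binomial law to all bounded independent summands. It locates every quantile of $S$ to within one unit and gives a Tusn\'ady lemma with explicit constants. We then prove Harremo\"es' conjecture on the hypergeometric law, which compares Fisher's exact test with the likelihood ratio test. The proofs rest on the representations of Stein operators and Stein kernels used by Ernst and Swan.
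\end{abstract}

\section{Introduction}

Let $S$ be a bounded random variable with mean $\mu$ and variance $\sigma^2$. Its tails are usually studied through the following functions:
\begin{itemize}
\item the cumulant function $\Lambda(t)=\log\E e^{tS}$;
\item the Cram\'er transform $I(x)=\sup_{t\in\R}\{tx-\Lambda(t)\}$;
\item the signed root $G(x)=\sgn(x-\mu)\sqrt{2I(x)}\in[-\infty,\infty]$.
\end{itemize}
Write $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard normal density, distribution function and tail. Chernoff's bound reads $\Pp(S\ge x)\le e^{-G(x)^2/2}$ for $x\ge\mu$, whereas the tail of a Gaussian variable is exactly $\bar\Phi(G(x))$. For sums, $\bar\Phi(G(x))$ is the leading term of the saddlepoint approximation \cite{LR}. One would like to replace such approximations by inequalities that hold for every sample size and every $x$. Here are three landmarks.

\begin{exm}[Tusn\'ady's lemma, 1977]\label{ex:tus}
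If $S\sim\mathrm{Bin}(n,1/2)$, then $S$ can be coupled with $Z\sim\mathcal N(0,1)$ so that $|S-\mu-\sigma Z|\le 1+Z^2/8$; see \cite{BM,CP}. Quantile inequalities for more general sums are surveyed in \cite{MZ}.
\end{exm}

\begin{exm}[Talagrand's missing factor, 1995]\label{ex:tal}
There is a universal constant $K$ such that every sum of independent $[0,1]$-valued variables satisfies
\[
\Pp(S\ge\mu+\sigma z)\le\Big(e^{z^2/2}\bar\Phi(z)+\frac K\sigma\Big)e^{-I(\mu+\sigma z)},\qquad 0\le z\le\sigma/K;
\]
see \cite{Tal}. Two-sided versions, also for $z$ up to a fraction of $\sigma$, are given in \cite{FGL}.
\end{exm}

\begin{exm}[The Zubkov--Serov inequalities, 2013]\label{ex:zs}
If $S$ is binomial and $k$ is in its support, then
\begin{equation}\label{eq:zs}
\Pp(S>k)\le\bar\Phi(G(k))\le\Pp(S\ge k).
\end{equation}
This was proved in \cite{ZS}, following \cite{AD}. The Poisson law and other classical one-parameter families are treated in \cite{HT,H16}.
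\end{exm}

Example \ref{ex:tal} allows general summands, but it has an error term and a restricted range. Example \ref{ex:zs} has neither, but its proof uses an explicit formula for the law. To our knowledge no inequality like \eqref{eq:zs} was known for general bounded summands, or even for Bernoulli summands with unequal parameters. The following question about an explicit law has also remained open.

\begin{exm}[Harremo\"es' conjecture, 2014]\label{ex:har}
Let $X$ be the upper left entry of a $2\times2$ contingency table with fixed margins, so that $X$ is hypergeometric under independence. Let $G^\star$ be the signed root of the likelihood ratio statistic for independence. It is conjectured in \cite{H14}, with numerical evidence, that
\begin{equation}\label{eq:har}
\Pp(X>k)\le\bar\Phi(G^\star(k))\le\Pp(X\ge k).
\end{equation}
\end{exm}

We approach these questions through the method of Ernst and Swan \cite{ES}, which builds on \cite{ERS}. They represent the inverse Stein operator by two independent copies of a variable that fall on either side of a given point. They then write the difference between two laws as an exact integral of a difference of scores, or of Stein kernels. In \cite{ES} such integrals are bounded in absolute value to estimate distances. We arrange for the integrand to have a fixed sign, and obtain inequalities with no error term. There are two main results.

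\begin{itemize}
\item Theorem \ref{thm:main} states that every sum of independent $[0,1]$-valued variables satisfies
\[
\Pp(S\ge x+1)\le\bar\Phi(G(x))\le\Pp(S>x-1),\qquad x\in\R,
\]
and the shift $1$ cannot be reduced. In particular \eqref{eq:zs} holds for all Bernoulli sums. It also follows that every such $S$ admits a coupling with
\[
|S-\mu-\sigma Z|\le 1+Z^2/4,
\]
where the coefficient $1/4$ is optimal.
\item Theorem \ref{thm:hyp} states that \eqref{eq:har} holds for all tables.
\end{itemize}

The idea of differentiating a tail probability along an exponential family, and comparing the result with a Gaussian derivative, comes from \cite{AD,ZS}. The idea of examining an extremal choice of independent summands goes back to Hoeffding \cite{Hoe56}. Our additional step is to give each summand its own tilting parameter. The two sides of the inequality then become a supersolution and a subsolution for one differential operator, and a minimum principle applies.

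Section \ref{sec:2} sets up the representations and this operator. Section \ref{sec:3} contains the theorems, their corollaries and some examples. All proofs are collected in the Appendix.

\section{Stein operators, kernels and signed roots}\label{sec:2}

\subsection{Formalism}

\noindent\textbf{Assumption A.} The variables $X_1,\dots,X_n$ are independent and take values in $[0,1]$, and $S=X_1+\dots+X_n$.

\medskip
By translation and scaling, our results apply to summands confined to any intervals of length at most $L$; the shift $1$ then becomes $L$.

Let $\alpha\le\beta$ be the endpoints of the support of $S$. We use the following standard facts. The function $I$ is convex, vanishes only at $\mu$, is infinite outside $[\alpha,\beta]$, and satisfies $e^{-I(\beta)}=\Pp(S=\beta)$. If $\alpha<x<\beta$, the supremum defining $I(x)$ is attained at the unique $t$ with $\Lambda'(t)=x$, and then $I'(x)=t$ and $I''(x)=1/\Lambda''(t)$. Finally,
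\begin{equation}\label{eq:Gformula}
G(x)=\Big(2\sup_{t\ge0}\{tx-\Lambda(t)\}\Big)^{1/2}-\Big(2\sup_{t\le0}\{tx-\Lambda(t)\}\Big)^{1/2}.
\end{equation}
Consequently, if $S\le\tilde S$ almost surely, then $\tilde G\le G$.

\begin{defn}[Stein kernels, \cite{ERS,ES}]
Let $X$ have mean $\mu$ and a mass function $p$ whose support is a finite interval of integers. Its forward and backward Stein kernels are defined on that interval by
\[
p(j)\tau^+(j)=\Cov\big[X,\I[X\ge j]\big],\qquad p(j)\tau^-(j)=\Cov\big[X,\I[X>j]\big].
\]
\end{defn}

\begin{exm}[Gaussian target]\label{ex:gauss}
The law $\mathcal N(\mu,v^2)$ has constant Stein kernel $v^2$. The function
\[
w(y)=\frac1v\,\frac{\bar\Phi((y-\mu)/v)}{\varphi((y-\mu)/v)}=\int_0^\infty e^{-(y-\mu)u-v^2u^2/2}\,\mathrm du
\]
is decreasing and convex, and it solves the Stein equation
\begin{equation}\label{eq:steingauss}
(y-\mu)w(y)-v^2w'(y)=1.
\end{equation}
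\end{exm}

\begin{exm}[Hypergeometric target]\label{ex:hyp}
Fix integers $n_1,n_2\ge1$, put $N=n_1+n_2$, and fix an integer $\nu$ with $0<\nu<N$. Let $X$ have mass function
\[
p(j)=\binom{n_1}{j}\binom{n_2}{\nu-j}\Big/\binom N\nu ,
\]
whose mean is $\mu=n_1\nu/N$. To each real $y$ in the convex hull of the support we attach the table
\[
\begin{pmatrix}a_y&b_y\\ c_y&d_y\end{pmatrix}=\begin{pmatrix}y&n_1-y\\ \nu-y&n_2-\nu+y\end{pmatrix}.
\]
We have $a_yd_y-b_yc_y=N(y-\mu)$ and $p(j)b_jc_j=p(j+1)a_{j+1}d_{j+1}$. Summing $(j-\mu)p(j)$ over a tail therefore gives
\begin{equation}\label{eq:hypkernels}
\tau^+(y)=\frac{a_yd_y}N,\qquad\tau^-(y)=\frac{b_yc_y}N
\end{equation}
at integer points. We use \eqref{eq:hypkernels} for real $y$ as well. Note that $\tau^+$ increases and $\tau^-$ decreases.
\end{exm}

\subsection{Representations}

The first formula below is the two-copy representation of the inverse Stein operator from \cite{ERS,ES}, applied to one summand of $S$. The second is the discrete Stein identity on a tail, with its boundary term retained. We write $\Delta^-h(j)=h(j)-h(j-1)$.

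\begin{lem}[Representation formulae]\label{lem:rep}
\begin{enumerate}
\item Under Assumption A, let $X_i'$ be a copy of $X_i$ independent of $X_1,\dots,X_n$. For every real $y$,
\begin{equation}\label{eq:rep1}
\Cov\big[X_i,\I[S\ge y]\big]=\E\big[(X_i'-X_i)\,\I[S<y\le S-X_i+X_i']\big].
\end{equation}
\item Let $X$ be supported on a finite interval of integers containing $k$. For every function $h$,
\begin{equation}\label{eq:rep2}
\E\Big[\big((X-\mu)h(X)-\tau^+(X)\Delta^-h(X)\big)\I[X>k]\Big]=p(k)\tau^-(k)h(k).
\end{equation}
\end{enumerate}
\end{lem}

We also need to control how a variance changes under exponential tilting.

\begin{lem}\label{lem:var}
Let $Y\ge0$ be bounded. Let $m(u)$ and $V(u)$ be its mean and variance under the law with density $e^{uY}/\E e^{uY}$. Then
\[
V(u)-V(0)+m(0)\big(m(u)-m(0)\big)
\]
is nonnegative for $u\ge0$ and nonpositive for $u\le0$.
\end{lem}

\subsection{A generator on tilted laws}\label{sec:gen}

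In this subsection Assumption A holds, each $X_i$ takes finitely many values, and $x\in(\alpha,\beta)$ is fixed. Put $\Lambda_i(t)=\log\E e^{tX_i}$. For $\theta\in\R^n$, let $\Pp_\theta$ be the law with density
\[
\exp\Big(\sum_{i=1}^n\big(\theta_iX_i-\Lambda_i(\theta_i)\big)\Big).
\]
Under $\Pp_\theta$ the summands are still independent and have the same supports. Their means are $\mu_i(\theta)=\Lambda_i'(\theta_i)$. We write $\mu(\theta)$, $\sigma^2(\theta)$ and $G_\theta$ for the mean, variance and signed root of $S$ under $\Pp_\theta$. We wish to compare
\[
f(\theta)=\Pp_\theta(S\ge x-1)\qquad\text{and}\qquad g(\theta)=\bar\Phi(G_\theta(x)).
\]

\begin{defn}
Let $\partial_i=\partial/\partial\theta_i$ and $\partial=\partial_1+\dots+\partial_n$. For smooth $F:\R^n\to\R$, set
\[
\mathcal AF=\partial^2F-\sum_{i=1}^n\big(x-\mu(\theta)-\mu_i(\theta)\big)\,\partial_iF .
\]
\end{defn}

\begin{prop}[The tail is a supersolution]\label{prop:f}
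With $X_i'$ an independent copy of $X_i$ under $\Pp_\theta$,
\begin{equation}\label{eq:Af}
\mathcal Af(\theta)=-\sum_{i=1}^n\E_\theta\Big[(X_i'-X_i)\,(x-S-X_i')\,\I[S<x-1\le S-X_i+X_i']\Big].
\end{equation}
In particular, $\mathcal Af(\theta)<0$ whenever $f(\theta)<1$.
\end{prop}

\begin{prop}[The Gaussian tail is a subsolution]\label{prop:g}
The function $g$ is smooth, and $\mathcal Ag\ge0$ on $\R^n$.
\end{prop}

\begin{rmk}
The two halves of the boundedness assumption have separate roles. The bound $X_i\le1$ fixes the sign in \eqref{eq:Af}. The bound $X_i\ge0$ enters Proposition \ref{prop:g} through Lemma \ref{lem:var}.
\end{rmk}

\section{Bounds on tails and comparison of generators}\label{sec:3}

The two propositions and a minimum principle give our first theorem.

\begin{thm}[Bounded sums]\label{thm:main}
Under Assumption A, for every $x\in\R$,
\begin{equation}\label{eq:main}
\Pp(S\ge x+1)\ \le\ \bar\Phi(G(x))\ \le\ \Pp(S>x-1).
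\end{equation}
\end{thm}

\begin{rmk}[Optimality]
Let $0\le\delta<x<1$ and $S\sim\mathrm{Bern}(p)$. Then $\Pp(S\ge x-\delta)=p$. As $p\to0$ we have $I(x)\sim x\log(1/p)$, so $\bar\Phi(G(x))=p^{x+o(1)}$, which eventually exceeds $p$. The shift on the right of \eqref{eq:main} therefore cannot be reduced. The variable $1-S$ shows the same for the shift on the left.
\end{rmk}

The theorem can be restated in terms of the quantiles $Q(u)=\inf\{y:\Pp(S\le y)\ge u\}$. Put $\Psi(0)=\mu$ and
\[
\Psi(z)=\inf_{t>0}\frac{\Lambda(t)+z^2/2}{t}\quad(z>0),\qquad
\Psi(z)=\sup_{t<0}\frac{\Lambda(t)+z^2/2}{t}\quad(z<0).
\]
Thus $\Psi(z)$ is the threshold that Chernoff's bound gives at level $e^{-z^2/2}$.

\begin{cor}[Quantiles]\label{cor:quant}
Under Assumption A, $|Q(\Phi(z))-\Psi(z)|\le1$ for every $z\in\R$.
\end{cor}

\begin{cor}[Tusn\'ady and Bernstein inequalities]\label{cor:tus}
Under Assumption A, for every $z\ge0$,
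\begin{equation}\label{eq:bern}
\Pp\Big(S>\mu+\sigma z+\frac{z^2}6+1\Big)\le\bar\Phi(z)\le\Pp\Big(S\ge\mu+\sigma z-\frac{z^2}4-1\Big).
\end{equation}
Moreover, $S$ can be coupled with $Z\sim\mathcal N(0,1)$ so that
\begin{equation}\label{eq:tus}
|S-\mu-\sigma Z|\le1+Z^2/4 .
\end{equation}
The coefficient $1/4$ in \eqref{eq:tus} cannot be lowered, even if $1$ is replaced by a larger constant.
\end{cor}

\begin{exm}[Chernoff-type bounds]
Bernstein's inequality bounds $\Pp(S>\mu+\sigma z+z^2/6)$ by $e^{-z^2/2}$. By \eqref{eq:bern}, a shift of one unit replaces this by $\bar\Phi(z)$. The same can be done with any bound derived from $\Lambda$. For instance, if $X_i$ lies in an interval of length $\ell_i\le1$, then Hoeffding's estimate of $\Lambda$ in \cite{Hoe63} and Theorem \ref{thm:main} give
\[
\Pp\Big(S\ge\mu+\tfrac z2\big(\textstyle\sum_i\ell_i^2\big)^{1/2}+1\Big)\le\bar\Phi(z),\qquad z\ge0 .
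\]
The domination inequalities of Bentkus \cite{Ben} and Pinelis \cite{Pin} are of a different kind. They have no shift and cover martingales, but they carry a constant factor larger than one and give only upper bounds.
\end{exm}

\begin{exm}[Bernoulli sums and medians]\label{ex:bern}
If $S$ is a sum of independent Bernoulli variables with arbitrary parameters, then \eqref{eq:main} at an integer $x=k$ is exactly \eqref{eq:zs}. For general $[0,1]$-valued summands, the choice $x=\mu$ gives
\[
\Pp(S\ge\mu+1)\le\tfrac12,\qquad\Pp(S\le\mu-1)\le\tfrac12 .
\]
For Bernoulli sums, the closeness of mean and median is due to Jogdeo and Samuels \cite{JS}.
\end{exm}

We now return to Example \ref{ex:hyp}. With $0\log0=0$, put
\[
D(y)=a_y\log\frac{a_y}{a_\mu}+b_y\log\frac{b_y}{b_\mu}+c_y\log\frac{c_y}{c_\mu}+d_y\log\frac{d_y}{d_\mu},
\qquad G^\star(y)=\sgn(y-\mu)\sqrt{2D(y)} .
\]
Then $D(k)$ is $N$ times the empirical mutual information of the table, and $2D(k)$ is the likelihood ratio statistic for independence.

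\begin{thm}[Harremo\"es' conjecture]\label{thm:hyp}
For every hypergeometric variable $X$ as in Example \ref{ex:hyp} and every $k$ in its support,
\[
\Pp(X>k)\ \le\ \bar\Phi(G^\star(k))\ \le\ \Pp(X\ge k).
\]
\end{thm}

The function $D$ is not the Cram\'er transform of $X$, so this is not a special case of Theorem \ref{thm:main}. For $k\ge\mu$, that theorem yields the second inequality. The first comes from comparing the Stein kernels \eqref{eq:hypkernels} with that of a suitable Gaussian law.

\begin{exm}[Fisher's exact test]
The one-sided $p$-value of Fisher's test is $\Pp(X\ge k)$, and the asymptotic one-sided $p$-value of the likelihood ratio test is $\bar\Phi(G^\star(k))$. By Theorem \ref{thm:hyp} the second never exceeds the first, and the gap is at most the probability of the observed table. For the tea-tasting table with rows $(3,1)$ and $(1,3)$, the three terms are $1/70$, about $0.074$, and $17/70$.
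\end{exm}

\appendix

\section{Proofs for Section \ref{sec:2}}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Put $S'=S-X_i+X_i'$. Since $X_i$ and $X_i'$ are exchangeable given the other summands,
\[
\Cov\big[X_i,\I[S\ge y]\big]=\E\Big[(X_i'-X_i)\big(\I[S'\ge y]-\I[S\ge y]\big)\I[X_i<X_i']\Big].
\]
The product of the last two factors equals $\I[S<y\le S']$, which gives \eqref{eq:rep1}.

The definition of the kernels gives $\tau^+(j)-\tau^-(j)=j-\mu$ and $p(j)\tau^+(j)=p(j-1)\tau^-(j-1)$. Hence, for $j>k$ in the support,
\[
p(j)\big((j-\mu)h(j)-\tau^+(j)\Delta^-h(j)\big)=p(j-1)\tau^-(j-1)h(j-1)-p(j)\tau^-(j)h(j).
\]
Sum over $j>k$. Since $\tau^-$ vanishes at the top of the support, we obtain \eqref{eq:rep2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
We may assume that $Y$ is not almost surely zero. Let $\rho(u)=\E[Y^2e^{uY}]/\E[Ye^{uY}]$. This is the mean of the size-biased law of $Y$ after tilting by $u$. Both $m$ and $\rho$ are nondecreasing, because their derivatives are variances. Also $V=m(\rho-m)$, so $\rho\ge m$. Expanding both sides shows that
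\[
V(u)-V(0)+m(0)\big(m(u)-m(0)\big)=\big(m(u)-m(0)\big)\big(\rho(u)-m(u)\big)+m(0)\big(\rho(u)-\rho(0)\big).
\]
Both terms on the right are nonnegative for $u\ge0$ and nonpositive for $u\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:f}]
Let $H_i=(X_i'-X_i)\I[S<x-1\le S-X_i+X_i']$, which is nonnegative. By \eqref{eq:rep1},
\[
\partial_if(\theta)=\Cov_\theta\big[X_i,\I[S\ge x-1]\big]=\E_\theta H_i .
\]
Adding $u$ to every coordinate of $\theta$ tilts the joint law of $(X_1,\dots,X_n,X_i')$ by $e^{u(S+X_i')}$. Therefore
\[
\partial\partial_if(\theta)=\E_\theta\big[H_i\,\big(S+X_i'-\mu(\theta)-\mu_i(\theta)\big)\big].
\]
Subtracting $(x-\mu(\theta)-\mu_i(\theta))\E_\theta H_i$ and summing over $i$ gives \eqref{eq:Af}.

On the event $\{H_i>0\}$ we have $x-S-X_i'>1-X_i'\ge0$. Suppose that $f(\theta)<1$. Since $x<\beta$, we also have $f(\theta)>0$. Hence $\sum_i\E_\theta H_i=\Cov_\theta[S,\I[S\ge x-1]]>0$. So some event $\{H_i>0\}$ has positive probability, and $\mathcal Af(\theta)<0$.
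\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g}]
The cumulant function of $S$ under $\Pp_\theta$ is
\[
K_\theta(u)=\sum_i\big(\Lambda_i(\theta_i+u)-\Lambda_i(\theta_i)\big).
\]
We have $K_\theta''>0$ because $S$ is not constant. Let $t=t(\theta)$ solve $K_\theta'(t)=x$. It is smooth by the implicit function theorem, and it has the sign of $x-\mu(\theta)$. Write $G=G_\theta(x)$. Then
\[
\frac{G^2}2=tx-K_\theta(t)=\int_0^tuK_\theta''(u)\,\mathrm du,
\qquad\text{so}\qquad
G=t\Big(2\int_0^1uK_\theta''(tu)\,\mathrm du\Big)^{1/2}.
\]
Thus $G$ and $g$ are smooth in $\theta$. Since $\partial\mu(\theta)=\sigma^2(\theta)>0$, the set where $G\ne0$ is dense. It suffices to prove $\mathcal Ag\ge0$ on that set.

Put
\[
m_i(u)=\Lambda_i'(\theta_i+u),\qquad V_i(u)=\Lambda_i''(\theta_i+u),\qquad s_i=m_i(t)-m_i(0),
\]
and $s=\sum_is_i=x-\mu(\theta)$. Because $t$ is a critical point of $u\mapsto ux-K_\theta(u)$,
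\[
\partial_i(G^2/2)=-s_i,\qquad\partial(G^2/2)=\mu(\theta)-x,\qquad\partial^2(G^2/2)=\sigma^2(\theta).
\]
Hence $\partial_iG=-s_i/G$ and $G\,\partial^2G=\sigma^2(\theta)-s^2/G^2$. It follows that
\[
\partial_ig=\frac{\varphi(G)}G\,s_i,\qquad
\partial^2g=\frac{\varphi(G)}G\Big(s^2-\sigma^2(\theta)+\frac{s^2}{G^2}\Big).
\]
Since $\sum_i(s-m_i(0))s_i=s^2-\sum_im_i(0)s_i$, we get
\begin{equation}\label{eq:Ag}
\mathcal Ag=\frac{\varphi(G)}G\Big(\frac{s^2}{G^2}-\sigma^2(\theta)+\sum_im_i(0)s_i\Big).
\end{equation}

The Cram\'er transform of $S$ under $\Pp_\theta$ and its derivative both vanish at $\mu(\theta)$. By Taylor's formula with Lagrange remainder, $G^2=s^2/K_\theta''(u)$ for some $u$ between $0$ and $t$. The bracket in \eqref{eq:Ag} therefore equals
\[
\sum_i\Big(V_i(u)-V_i(0)+m_i(0)\big(m_i(u)-m_i(0)\big)\Big)+\sum_im_i(0)\big(m_i(t)-m_i(u)\big).
\]
Apply Lemma \ref{lem:var} to $X_i$ under $\Pp_\theta$ in the first sum, and the monotonicity of $m_i\ge0$ in the second. Every term is nonnegative if $t>0$ and nonpositive if $t<0$. As $G$ has the sign of $t$, we conclude that $\mathcal Ag\ge0$.
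\end{proof}

\section{Proofs for Section \ref{sec:3}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the second inequality in \eqref{eq:main} and then reflect.

\smallskip\noindent\emph{Step 1: the case $x\notin(\alpha,\beta)$.}
If $x\le\alpha$, then $\Pp(S>x-1)=1$. If $x>\beta$, then $G(x)=+\infty$. If $x=\beta$, then $G(x)\ge0$ and
\[
\bar\Phi(G(x))\le e^{-I(\beta)}=\Pp(S=\beta)\le\Pp(S>x-1).
\]
So the second inequality holds in all three cases.

\smallskip\noindent\emph{Step 2: finite supports.}
Fix $x\in\R$ and finite sets $E_1,\dots,E_n\subset[0,1]$. We show that
\begin{equation}\label{eq:weak}
\Pp(S\ge x-1)\ge\bar\Phi(G(x))
\end{equation}
whenever each $X_i$ takes values in $E_i$. Let $\mathcal P$ be the compact set of product probability measures on $E_1\times\dots\times E_n$. Let $I_P$ and $G_P$ be the Cram\'er transform and signed root of $S$ under $P\in\mathcal P$, and set
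\[
F(P)=P(S\ge x-1)-\bar\Phi(G_P(x)).
\]

We first check that $F$ is continuous. The map $P\mapsto I_P(x)\in[0,\infty]$ is a supremum of continuous functions, so it is lower semicontinuous. If $P_j\to P$ and $0<\eta<1$, then $P_j\ge(1-\eta)P$ for large $j$, because the underlying space is finite. This gives $I_{P_j}(x)\le I_P(x)-\log(1-\eta)$, so the map is upper semicontinuous too. The sign of $x-\E_PS$ is locally constant except where $\E_PS=x$, and there $I_P(x)=0$. Hence $G_P(x)\in[-\infty,\infty]$ depends continuously on $P$, and so does $F$.

Suppose that \eqref{eq:weak} fails for some element of $\mathcal P$. Then $F$ attains a negative minimum at some $P$. By Step 1, $x$ lies strictly between the endpoints of the support of $S$ under $P$. We may therefore apply Section \ref{sec:gen} with $P$ as the initial law. Every tilted law $\Pp_\theta$ belongs to $\mathcal P$, so $f-g$ has a minimum at $\theta=0$. At that point
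\[
\partial_i(f-g)=0\quad(1\le i\le n),\qquad\partial^2(f-g)\ge0,
\]
and thus $\mathcal A(f-g)(0)\ge0$. On the other hand $f(0)<g(0)\le1$, so Propositions \ref{prop:f} and \ref{prop:g} give $\mathcal Af(0)<0\le\mathcal Ag(0)$. This is a contradiction, and \eqref{eq:weak} follows.

\smallskip\noindent\emph{Step 3: general summands.}
For an integer $j\ge1$, let $S_j=\sum_i\lceil jX_i\rceil/j$, and let $G_j$ be its signed root. The summands of $S_j$ take finitely many values in $[0,1]$, and $S\le S_j\le S+n/j$. By \eqref{eq:Gformula}, $G_j\le G$. Step 2 gives
\[
\Pp(S\ge x-1-n/j)\ge\Pp(S_j\ge x-1)\ge\bar\Phi(G_j(x))\ge\bar\Phi(G(x)).
\]
Letting $j\to\infty$ proves \eqref{eq:weak} under Assumption A.

\smallskip\noindent\emph{Step 4: conclusion.}
If $\alpha<x<\beta$, then $G$ is continuous at $x$. Apply \eqref{eq:weak} at $x+\eta$ and let $\eta\downarrow0$ to get $\Pp(S>x-1)\ge\bar\Phi(G(x))$. Together with Step 1, this proves the second inequality for all $x$.

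Finally, apply it to $n-S=\sum_i(1-X_i)$ at the point $n-x$, where the signed root equals $-G(x)$. This gives $\Pp(S<x+1)\ge\Phi(G(x))$, which is the first inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quant}]
We claim that
\begin{equation}\label{eq:inverse}
x>\Psi(z)\ \Rightarrow\ G(x)>z,\qquad x<\Psi(z)\ \Rightarrow\ G(x)<z .
\end{equation}
This is clear for $z=0$. Replacing $S$ by $-S$ reduces the case $z<0$ to the case $z>0$, so let $z>0$. If $x>\Psi(z)$, then $tx-\Lambda(t)>z^2/2$ for some $t>0$, and $G(x)>z$ by \eqref{eq:Gformula}. If $x\le\mu$, then $G(x)\le0<z$. If $\mu<x<\Psi(z)$, then for every $t\ge0$,
\[
tx-\Lambda(t)\le\min\Big\{t(x-\mu),\ \frac{z^2}2-t\big(\Psi(z)-x\big)\Big\}\le\frac{x-\mu}{\Psi(z)-\mu}\cdot\frac{z^2}2 ,
\]
so $G(x)<z$. This proves \eqref{eq:inverse}.

For $x>\Psi(z)$, Theorem \ref{thm:main} now gives $\Pp(S<x+1)>\Phi(z)$, so $Q(\Phi(z))\le x+1$. For $x<\Psi(z)$ it gives $\Pp(S\le x-1)<\Phi(z)$, so $Q(\Phi(z))\ge x-1$. Let $x$ tend to $\Psi(z)$ in both bounds.
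\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tus}]
Under any tilt, each $X_i$ is within distance $1$ of its mean. Hence $|\Lambda'''|\le\Lambda''$, and $\sigma^2e^{-t}\le\Lambda''(t)\le\sigma^2e^t$ for $t\ge0$. Integrating twice and using elementary bounds on the exponential,
\[
\frac{\sigma^2t^2}{2(1+t/2)}\le\sigma^2(e^{-t}-1+t)\le\Lambda(t)-\mu t\le\sigma^2(e^t-1-t)\le\frac{\sigma^2t^2}{2(1-t/3)} ,
\]
where the last inequality is for $t<3$. Insert these bounds in the definition of $\Psi(z)$ for $z>0$. Substitute $u=t/(1+t/2)$ in the lower bound and $u=t/(1-t/3)$ in the upper bound. Since $\inf_{u>0}(\sigma^2u+z^2/u)/2=\sigma z$, we find
\[
\mu+\sigma z-\frac{z^2}4\le\Psi(z)\le\mu+\sigma z+\frac{z^2}6,\qquad z\ge0 .
\]
Now \eqref{eq:bern} follows from Corollary \ref{cor:quant} and the inequalities $\Pp(S>Q(u))\le1-u\le\Pp(S\ge Q(u))$.

Applying the same bounds to $n-S$ shows that $|\Psi(z)-\mu-\sigma z|\le z^2/4$ for all real $z$. Since $Q(\Phi(Z))$ has the law of $S$, Corollary \ref{cor:quant} gives \eqref{eq:tus}.

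For optimality, suppose that every binomial variable admits a coupling with $|S-\mu-\sigma Z|\le C+cZ^2$. As $S\ge0$, we must have $\mu+C+\sigma z+cz^2\ge0$ for all $z$, and so $\sigma^2\le4c(\mu+C)$. For $\mathrm{Bin}(n,p)$, letting $n\to\infty$ gives $1-p\le4c$. Letting $p\to0$ gives $c\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
We use two classical facts.
\begin{itemize}
\item Every hypergeometric law is the law of a sum of independent Bernoulli variables \cite{VM}.
\item If a sum $B$ of $N$ independent Bernoulli variables has integer mean $\nu$, then $\Pp(B=\nu)\ge\Pp(\mathrm{Bin}(N,\nu/N)=\nu)$ \cite[Theorem 5]{Hoe56}.
\end{itemize}
Exchanging the columns of the table replaces $X$ by $n_1-X$, changes the sign of $G^\star$, and exchanges the two inequalities. We may therefore assume that $k\ge\mu$. Write $a,b,c,d$ for $a_k,b_k,c_k,d_k$, and $G^\star$ for $G^\star(k)$. With $0^0=1$, the definition of $D$ gives
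\begin{equation}\label{eq:eD}
e^{-D(k)}=\frac{n_1^{n_1}n_2^{n_2}\,\nu^\nu(N-\nu)^{N-\nu}}{N^N\,a^ab^bc^cd^d}.
\end{equation}

\smallskip\noindent\emph{The second inequality.}
Fix $t\in\R$. Choose $p_1,p_2\in(0,1)$, with $q_i=1-p_i$, such that
\[
\frac{p_1q_2}{q_1p_2}=e^t,\qquad n_1p_1+n_2p_2=\nu .
\]
This is possible because, with the odds ratio fixed, $n_1p_1+n_2p_2$ takes every value in $(0,N)$. Let $B$ be the sum of independent $\mathrm{Bin}(n_1,p_1)$ and $\mathrm{Bin}(n_2,p_2)$ variables. Then
\[
\Pp(B=\nu)=\binom N\nu\,p_1^aq_1^bp_2^cq_2^d\ \E e^{t(X-k)} .
\]
By the second fact, the left side is at least $\binom N\nu\nu^\nu(N-\nu)^{N-\nu}/N^N$. Also $p_1^aq_1^b\le a^ab^b/n_1^{n_1}$ and $p_2^cq_2^d\le c^cd^d/n_2^{n_2}$. By \eqref{eq:eD}, $\E e^{t(X-k)}\ge e^{-D(k)}$.

As $t$ is arbitrary, the Cram\'er transform of $X$ satisfies $I(k)\le D(k)$. Its signed root thus satisfies $0\le G(k)\le G^\star$. The first fact and Theorem \ref{thm:main} give
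\[
\Pp(X\ge k)\ge\bar\Phi(G(k))\ge\bar\Phi(G^\star).
\]

\smallskip\noindent\emph{The first inequality.}
We may assume that $k$ is not the top of the support, so that $b,c\ge1$. Since $ad-bc=N(k-\mu)\ge0$, we also have $a,d\ge1$.

We first choose the Gaussian law to compare with. For $y\in[\mu,k]$,
\[
D''(y)=\frac{a_y+d_y}{a_yd_y}+\frac{b_y+c_y}{b_yc_y},\qquad a_yd_y\ge b_yc_y>0 .
\]
Hence $1/\tau^+(y)\le D''(y)\le1/\tau^-(y)$. Since $D(\mu)=D'(\mu)=0$, Taylor's formula gives $2D(k)=(k-\mu)^2D''(y)$ for some $y\in[\mu,k]$. Put $v=D''(y)^{-1/2}$ for this $y$. By the monotonicity of the kernels,
\begin{equation}\label{eq:v}
G^\star=\frac{k-\mu}v,\qquad\tau^-(k)\le v^2\le\tau^+(k).
\end{equation}

Let $w$ be the function of Example \ref{ex:gauss} for $\mathcal N(\mu,v^2)$. Taking $h=w$ in \eqref{eq:rep2} and using \eqref{eq:steingauss}, we get the exact identity
\begin{align*}
\Pp(X>k)&=p(k)\tau^-(k)w(k)-\E\Big[\big(\tau^+(X)-v^2\big)\big(-w'(X)\big)\I[X>k]\Big]\\
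&\qquad-\E\Big[\tau^+(X)\big(w'(X)-\Delta^-w(X)\big)\I[X>k]\Big].
\end{align*}
The first expectation is nonnegative by \eqref{eq:v}, because $\tau^+$ increases and $w$ decreases. The second is nonnegative because $w$ is convex. Therefore
\begin{equation}\label{eq:mills}
\Pp(X>k)\le\frac{p(k)\tau^-(k)}{v\,\varphi(G^\star)}\,\bar\Phi(G^\star).
\end{equation}

It remains to bound
\[
p(k)=\frac{n_1!\,n_2!\,\nu!\,(N-\nu)!}{N!\,a!\,b!\,c!\,d!}.
\]
For $j\ge1$, write $j!=\sqrt{2\pi j}\,(j/e)^je^{\varepsilon_j}$. The sequence $\varepsilon_j$ is positive and decreasing. Since $n_1\ge a$, $n_2\ge d$, $\nu\ge c$ and $N-\nu\ge b$,
\[
\varepsilon_{n_1}+\varepsilon_{n_2}+\varepsilon_\nu+\varepsilon_{N-\nu}\le\varepsilon_a+\varepsilon_b+\varepsilon_c+\varepsilon_d+\varepsilon_N .
\]
Together with \eqref{eq:eD} and $\tau^+(\mu)=n_1n_2\nu(N-\nu)/N^3$, this gives
\[
p(k)\le\varphi(G^\star)\sqrt{\frac{n_1n_2\nu(N-\nu)}{N\,abcd}}
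=\varphi(G^\star)\sqrt{\frac{\tau^+(\mu)}{\tau^+(k)\tau^-(k)}}\le\frac{\varphi(G^\star)}{\sqrt{\tau^-(k)}} .
\]
By \eqref{eq:mills} and \eqref{eq:v},
\[
\Pp(X>k)\le\frac{\sqrt{\tau^-(k)}}v\,\bar\Phi(G^\star)\le\bar\Phi(G^\star).\qedhere
\]
\end{proof}

\end{document}
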